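\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\dist{dist}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Fluctuations of coalescing Brownian motions]{On the fluctuations of coalescing Brownian motions coming down from infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Start infinitely many Brownian particles on the line, and let pairs merge at a rate proportional to their intersection local time. Barnes, Mytnik and Sun showed that, when the number of particles in an interval comes down from infinity, it is asymptotic in $L^1$ to a deterministic rate function. We prove exponential concentration around this function, convergence almost surely and in every $L^p$, and a central limit theorem, with no further assumption on the initial configuration. The Gaussian limit is centered if and only if the initial accumulation points in the interval form a Lebesgue null set. Otherwise its mean is positive, and we compute it.
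\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and Background}
A population comes down from infinity if it is infinite at time zero and finite at all later times. The basic example is Kingman's coalescent, in which every pair of particles merges at unit rate. Its population $N_t$ satisfies $tN_t\to2$ as $t\downarrow0$, almost surely and in every $L^p$ \cite{Ald,BBL}. The fluctuations are also known:
\begin{equation}\label{eq:kingman}
\sqrt t\,(N_t-2/t)\Longrightarrow \mathrm N(0,2/3),\qquad t\downarrow0,
\end{equation}
where $\mathrm N(a,s^2)$ is the normal law with mean $a$ and variance $s^2$. This goes back to Griffiths \cite{Gri}. Functional versions, for more general non-spatial models, are proved in \cite{LT,BP}.

Shiga \cite{Shi88} introduced a spatial counterpart, in which Brownian particles on the line merge according to their intersection local times. Hobson and Tribe \cite{HT} showed that on the circle, from a uniform start, it comes down from infinity at rate $2/t$ in probability. Barnes, Mytnik and Sun \cite[Theorem 1.4]{BMS} treated all initial configurations on $\R$. They characterized the intervals in which the population comes down from infinity. They also proved that this population, divided by a rate function obtained from a nonlinear heat equation, tends to $1$ in $L^1$. Hou and Sun \cite{HS} extended the $L^1$ limit to subcritical self-catalytic branching Brownian motions.

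These results are of first order, and their statements contain no error bound. Comparison with Kingman's coalescent suggests a question which, to our knowledge, has not been answered.
\begin{equation}\label{eq:question}
\parbox{0.83\textwidth}{\emph{Does the convergence to the rate function hold almost surely? What are the size and the law of the error?}}
\end{equation}
We answer \eqref{eq:question} under exactly the hypotheses of the $L^1$ theorem in \cite{BMS}. In contrast with \eqref{eq:kingman}, the rate function is not always the correct centering.

\subsection{Definition and Main Results}
We use the construction of \cite{Tri,BMS}. Let $(x_i)_{i\in\N}$ be real numbers, and let $B^i$ be independent Brownian motions with $B^i_0=x_i$. Let $L^{ij}$ be the local time of $B^i-B^j$ at zero, normalized so that $|B^i-B^j|-L^{ij}$ is a martingale. Take i.i.d.\ exponential variables $\mathbf e_i$ of mean $2$, independent of the Brownian motions. Define the lifetimes by $\zeta_1:=\infty$ and
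\begin{equation}\label{eq:life}
\zeta_i:=\inf\Big\{t\ge0:\sum_{j<i}L^{ij}_{t\wedge\zeta_j}\ge\mathbf e_i\Big\}.
\end{equation}
Set $I_t:=\{i:\zeta_i>t\}$ and $Z_t:=\sum_{i\in I_t}\delta_{B^i_t}$.

Let $\Lambda$ be the set of points all of whose neighborhoods contain $x_i$ for infinitely many $i$, and let $\mu:=\sum_{i:x_i\notin\Lambda}\delta_{x_i}$. The pair $(\Lambda,\mu)$ is the \emph{initial trace}. It determines the law of $(Z_t)_{t>0}$ \cite[Theorem 1.2]{BMS}. By \cite[Theorem 4]{LG}, it also determines a unique non-negative classical solution $v=v^{(\Lambda,\mu)}$ of
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_tv=\frac12\partial_x^2v-\frac12v^2 &\text{on }(0,\infty)\times\R,\\
\lim_{t\downarrow0}\int_Ov_t(x)\dd x=\infty&\text{for open $O$ meeting $\Lambda$},\\
\lim_{t\downarrow0}\la v_t,\phi\ra=\la\mu,\phi\ra&\text{for }\phi\in\mathcal C_{\mathrm c}(\Lambda^{\mathrm c}).
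\end{cases}
\end{equation}
Here $\la\cdot,\cdot\ra$ is the integral of a product of two functions, or of a function against a measure. Lebesgue measure is denoted by $\lambda$.

The second order terms are built from the linearization of \eqref{eq:pde}. Let $G_t(x):=e^{-x^2/(2t)}/\sqrt{2\pi t}$. Write $\Pi_{r,z}$ for the law of a Brownian path $\omega$ started from $z$ at time $r$, and $\Pi_{r,z}^{t,x}$ for the bridge ending at $(t,x)$. For $0\le r<t$, put
\[
p(r,z;t,x):=G_{t-r}(x-z)\,\Pi_{r,z}^{t,x}\big[e^{-\int_r^tv_s(\omega_s)\dd s}\big],
\qquad P_{r,t}f(z):=\int p(r,z;t,x)f(x)\dd x.
\]
With $\Gamma(\mathrm dr\,\mathrm dz):=\delta_0(\mathrm dr)\mu(\mathrm dz)+v_r(z)^2\dd r\dd z$, define
\begin{align*}
K_t(x,y)&:=\int_{[0,t)\times\R}p(r,z;t,x)\,p(r,z;t,y)\,\Gamma(\mathrm dr\,\mathrm dz),\\
b_t(x)&:=\frac12\int_0^t\!\!\int K_s(y,y)\,p(s,y;t,x)\dd y\dd s,
\end{align*}
and $K_t[f]:=\iint K_t(x,y)f(x)f(y)\dd x\dd y$. One should think of $-K_t$ as the pair correlation of the particles. It slows down coalescence, and $b_t$ is the resulting excess density.

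Our first result expands the generating functional of $Z_t$, uniformly in the initial configuration.

\begin{theorem}\label{thm:exp}
There are universal constants $c_0>0$ and $C_0\ge1$ with the following property. Let $t>0$ and $C_0\sqrt t\le\eta\le1/20$, and let $f:\R\to[0,\eta/2]$ be Borel and integrable. Put
\[
\mathcal L:=e^{\la v_t,f\ra}\,\E\prod_{i\in I_t}\big(1-f(B^i_t)\big),\quad
A:=\la b_t,f\ra+\tfrac12K_t[f],\quad
\varrho:=\frac{C_0\|f\|_1}{t}e^{-c_0\eta/\sqrt t}.
\]
Then $\mathcal L\le1$, and
\[
e^{-A-100\eta^2\la v_t,f\ra}-\varrho\le\mathcal L\le e^{-A+100\eta^2\la v_t,f\ra}+\varrho.
\]
\end{theorem}

The hypothesis under which \cite{BMS} identifies the rate of coming down from infinity is
\begin{equation}\label{eq:H}
U\text{ is an open interval},\quad U\cap(\Lambda\cup\supp\mu)\text{ is bounded},\quad\overline U\cap\Lambda\ne\varnothing.
\end{equation}
For such $U$, write
\[
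m_t:=\int_Uv_t(x)\dd x,\quad\beta_t:=\int_Ub_t(x)\dd x,\quad\sigma_t^2:=m_t-K_t[\one_U],\quad\ell:=\lambda(\Lambda\cap U).
\]
In this notation, \cite[Theorem 1.4(v)]{BMS} says that $Z_t(U)/m_t\to1$ in $L^1$. The next two theorems are our improvement of that statement.

\begin{theorem}\label{thm:strong}
Assume \eqref{eq:H}.
\begin{enumerate}
\item[(i)] As $t\downarrow0$, $\E Z_t(U)=m_t+\beta_t+O\big(t\log^2(1/t)\,m_t\big)$.
\item[(ii)] There are $c,C>0$ such that, for all small $t$ and all $x\ge0$,
\[
\mathbb P\big(|Z_t(U)-m_t|>x\big)\le C\exp\big(-c\min\{x^2/m_t,\,x\}\big).
\]
Hence $\|Z_t(U)-m_t\|_{L^p}=O(\sqrt{m_t})$ for every $p\in[1,\infty)$.
\item[(iii)] Almost surely, $Z_t(U)=m_t+O\big(\sqrt{m_t\log(1/t)}\big)$ as $t\downarrow0$.
\end{enumerate}
In particular, $Z_t(U)/m_t\to1$ almost surely and in $L^p$ for every $p\in[1,\infty)$.
\end{theorem}

\begin{theorem}\label{thm:clt}
Assume \eqref{eq:H}. Then, as $t\downarrow0$, we have $\sigma_t^2\to\infty$ and
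\[
\frac{Z_t(U)-m_t}{\sigma_t}\Longrightarrow\mathrm N\bigg(\frac{32}{45}\sqrt{\frac{3\ell}{2\pi}},\ 1\bigg).
\]
\end{theorem}

Theorem \ref{thm:strong} answers the first part of \eqref{eq:question}, and Theorem \ref{thm:clt} the second. We do not prove a functional version of Theorem \ref{thm:clt}, and we do not claim that the logarithms in Theorem \ref{thm:strong} are optimal.

\subsection{Examples of fluctuations}
The following proposition, proved in Section \ref{sec:rate}, describes the deterministic quantities above.

\begin{proposition}\label{prop:rate}
Assume \eqref{eq:H}, and let $t\downarrow0$.
\begin{enumerate}
\item $tm_t\to2\ell$, \ $t\sigma_t^2\to2\ell/3$, \ and \ $\sqrt t\,\beta_t\to32\ell/(45\sqrt\pi)$.
\item There is $c>0$ such that $ct^{-1/2}\le\sigma_t^2\le m_t$ for small $t$.
\item If $\ell=0$, then $\sqrt t\,m_t/\sigma_t\to0$.
\end{enumerate}
\end{proposition}

\begin{example}[One point]
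Let $x_i=0$ for all $i$, and $U=\R$. Scaling gives $m_t=m_1t^{-1/2}$ and $\sigma_t^2=\sigma_1^2t^{-1/2}$. Thus $t^{1/4}(Z_t(\R)-m_1t^{-1/2})\Rightarrow\mathrm N(0,\sigma_1^2)$, with $\sigma_1^2>0$.
\end{example}

\begin{example}[Positive Lebesgue measure]
If \eqref{eq:H} holds and $\ell>0$, then
\[
\sqrt t\,\big(Z_t(U)-m_t\big)\Longrightarrow\mathrm N\Big(\frac{32\,\ell}{45\sqrt\pi},\ \frac{2\ell}3\Big).
\]
For $\Lambda=\R$ and $U=(0,1)$ we have $m_t=2/t$ exactly. The rate function and the limiting variance then agree with \eqref{eq:kingman}, but the limiting mean does not.
\end{example}

\begin{example}[Fractal sets]\label{ex:fractal}
Let $\Lambda$ be compact and non-empty, $\mu=0$ and $U=\R$. Then $m_t$ and $\sigma_t^2$ are both comparable to $t^{-1}\lambda(\Lambda+(-\sqrt t,\sqrt t))$; see the end of Section \ref{sec:rate}. If $\Lambda$ has Minkowski dimension $\delta<1$, the fluctuations are therefore asymptotically centered Gaussian, of size $t^{-(1+\delta)/4+o(1)}$.
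\end{example}

\subsection{Proof Strategy}
The particle system is dual to the Wright--Fisher stochastic heat equation. Following Tribe \cite{Tri}, the authors of \cite{BMS} study its solution $u$ through the process $\exp(-\la v_{t-s},u_s\ra)$, stopped when $u$ becomes large. We keep this framework, together with their approximation by finite systems, and make two changes.

First, we add $\la b_{t-s},u_s\ra+\frac12K_{t-s}[u_s]$ to $\la v_{t-s},u_s\ra$. While $u\le\eta$, this reduces the relative size of the drift from $\eta$ to $\eta^2$. Second, we estimate the cost of stopping after a Girsanov transformation. This is needed because, at the scale of the central limit theorem, the generating functional is smaller than any power of $t$. The corrections $K$ and $b$ are of the kind produced formally by truncating a hierarchy of correlation functions; see \cite{Dit,Fan} for such hierarchies in fluctuation theory with regular initial data.

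The duality controls only the lower tail of $Z_t(U)$. For the upper tail we use a negative correlation inequality, of a type known for coalescing random walks from \cite{Arr,vdBK,TZ}. We include a proof for the present model.

\subsection{Paper Outline}
Section \ref{sec:exp} proves Theorem \ref{thm:exp}. Section \ref{sec:limit} deduces Theorems \ref{thm:strong} and \ref{thm:clt}. Section \ref{sec:rate} proves Proposition \ref{prop:rate}. The constants $c,C>0$ may change from line to line. They are universal in Section \ref{sec:exp}, and may afterwards depend on $(\Lambda,\mu)$ and $U$.

\section{Proof of Theorem \ref{thm:exp}}\label{sec:exp}
\subsection{Initial traces and duality}
We need the following facts from \cite{LG,MV}; see also \cite[Sections 2 and 4]{BMS}. The solution $v^{(\Lambda,\mu)}$ increases with its initial trace, and $v_t\le v_t^{(\R,0)}=2/t$. For $a>0$ and $z\in\R$,
\[
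a^2v^{(\Lambda,0)}_{a^2t}(z+ax)=v_t^{((\Lambda-z)/a,0)}(x).
\]
In particular, with the positive continuous function $F:=v_1^{(\{0\},0)}$,
\begin{equation}\label{eq:F}
v_t(x)\ge t^{-1}F\big((x-z)/\sqrt t\big),\qquad z\in\Lambda.
\end{equation}
We use continuity in the initial trace \cite[Proposition 3.10]{MV} in two cases. If closed sets $\Lambda_j$ eventually meet each non-empty open set, then $v_t^{(\Lambda_j,0)}(x)\to2/t$. If $\mu_n:=\sum_{i\le n}\delta_{x_i}$, then $v^n:=v^{(\varnothing,\mu_n)}$ increases pointwise to $v$.

Objects built from $(\varnothing,\mu_n)$ carry a superscript $n$. The function $v^n$ solves \eqref{eq:pde} in the mild sense. Hence $v^n_t\le G_t*\mu_n\le n/\sqrt{2\pi t}$ and $\iint(v^n)^2\le2n$, so that $\Gamma^n$ is finite. The Feynman--Kac and Duhamel formulas give
\begin{align}
v_t^n(x)&=\int G_t(x-z)\,\Pi_{0,z}^{t,x}\big[e^{-\frac12\int_0^tv^n_s(\omega_s)\dd s}\big]\,\mu_n(\mathrm dz)\label{eq:FK}\\
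&=\int p^n(0,z;t,x)\,\mu_n(\mathrm dz)+\frac12\int_0^t\!\!\int v^n_r(z)^2p^n(r,z;t,x)\dd z\dd r.\label{eq:duh}
\end{align}

For Borel $f:\R\to[0,1]$, there is a $[0,1]$-valued random field $u$, continuous on $(0,\infty)\times\R$, with $u_0=f$ and
\begin{equation}\label{eq:spde}
u_s(x)=G_s*f(x)+\int_0^s\!\!\int G_{s-s'}(x-y)\,M(\mathrm ds'\mathrm dy),\qquad M:=\sqrt{u(1-u)}\,W,
\end{equation}
where $W$ is a space-time white noise \cite{Shi94}. We denote its probability and expectation by $\mathbf P$ and $\mathbf E$, and assume the usual conditions on the filtration. Shiga's duality \cite[Theorem 5.2]{Shi88}, in the form used in \cite{BMS}, is
\begin{equation}\label{eq:dual}
\E\prod_{i\in I_t,\,i\le n}\big(1-f(B^i_t)\big)=\mathbf E\prod_{i\le n}\big(1-u_t(x_i)\big).
\end{equation}

\subsection{The second order expansion}
We state four lemmas, deduce the theorem from them, and then prove them.

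\begin{lemma}\label{lem:ker}
For $0<s<t$ and $x,y,z\in\R$,
\begin{gather}
(s/t)^2G_{t-s}(x-z)\le p(s,z;t,x)\le G_{t-s}(x-z),\label{eq:p}\\
(s/t)\,v_t(x)\le\int v_s(z)p(s,z;t,x)\dd z\le v_t(x),\label{eq:vp}\\
\int K_t(x,y)\dd y\le2v_t(x),\qquad K_t(x,y)\le4t^{-1/2}v_t(x),\qquad b_t(x)\le4\sqrt t\,v_t(x).\label{eq:K}
\end{gather}
The same bounds hold with superscript $n$.
\end{lemma}

\begin{lemma}\label{lem:conv}
For each $t>0$, we have $K^n_t\to K_t$ and $b^n_t\to b_t$ pointwise as $n\to\infty$.
\end{lemma}

In the next two lemmas, $t,\eta,f$ are as in Theorem \ref{thm:exp}. We fix $n$ and omit it from $v^n,p^n,\Gamma^n,K^n,b^n$. For $s\in[0,t)$, write $r:=t-s$ and
\[
X_s:=\la v_r,u_s\ra,\qquad Y_s:=\la b_r,u_s\ra+\tfrac12K_r[u_s].
\]
At the final time set $X_t:=\la\mu_n,u_t\ra$ and $Y_t:=\frac12\la\mu_n,u_t^2\ra$. Also put
\[
k_r(x):=K_r(x,x),\qquad w_s(x):=b_r(x)+\int K_r(x,y)u_s(y)\dd y.
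\]
In stochastic differentials, $v,k$ are evaluated at time $r$, and $u,w$ at time $s$.

\begin{lemma}\label{lem:ito}
The bounded non-negative processes $X$ and $Y$ have continuous modifications on $[0,t]$, which satisfy
\begin{align*}
\mathrm dX_s&=\tfrac12\la v^2,u\ra\dd s+\int v\,M(\mathrm ds\,\mathrm dy),\\
\mathrm dY_s&=\la vw-\tfrac12v^2u-\tfrac12ku,\,u\ra\dd s+\int w\,M(\mathrm ds\,\mathrm dy).
\end{align*}
\end{lemma}

Let $\mathcal E$ be the stochastic exponential of $-\iint v\,M$. It is a martingale, because $\iint v^2\le2n$. Define $\mathrm d\mathbf Q:=\mathcal E_t\dd\mathbf P$ and $\tau:=\inf\{s:\sup_xu_s(x)>\eta\}$.

\begin{lemma}\label{lem:sup}
For suitable universal $c_0$ and $C_0$, we have $\mathbf Q(\tau<t)\le\varrho$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
By Lemmas \ref{lem:ker} and \ref{lem:conv} and dominated convergence, it suffices to treat the first $n$ particles and then let $n\to\infty$. By \eqref{eq:dual}, we must estimate $e^{X_0}\mathbf E\Theta$, where $\Theta:=\prod_{i\le n}(1-u_t(x_i))$. Note that $Y_0=A$.

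Lemma \ref{lem:ito} gives
\begin{equation}\label{eq:gir}
e^{-X_s}=e^{-X_0}\,\mathcal E_s\exp\Big(-\frac12\int_0^s\la v^2,u^2\ra\dd s'\Big)\le e^{-X_0}\mathcal E_s.
\end{equation}
Since $\Theta\le e^{-X_t}$, this proves $\mathcal L\le1$. By \eqref{eq:gir}, optional stopping and Lemma \ref{lem:sup},
\begin{equation}\label{eq:bad}
\mathbf E[e^{-X_t};\tau<t]\le e^{-X_0}\varrho,\qquad\mathbf E[e^{-X_\tau};\tau<t]\le e^{-X_0}\varrho.
\end{equation}

For $r\in[0,t]$ let $\alpha(r):=96\eta^2+4\eta\sqrt r$, so that $\alpha\le100\eta^2\le1/4$. Define
\[
H^\pm_s:=\big(1\pm\alpha(t-s)\big)X_s+Y_s\ge0.
\]
By It\^o's formula, the drift of $e^{-H^\pm}$ is $e^{-H^\pm}\int(R\pm S^\pm)\dd x$, where
\begin{align*}
R&:=\tfrac12(v+w)^2u(1-u)-\tfrac12v^2u-vwu+\tfrac12v^2u^2+\tfrac12ku^2\\
&\phantom{:}=-vwu^2+\tfrac12w^2u(1-u)+\tfrac12ku^2,\\
S^\pm&:=\alpha vu\big\{(v+w\pm\tfrac12\alpha v)(1-u)-\tfrac12v\big\}+\alpha'(r)\,vu.
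\end{align*}
Suppose $s<\tau\wedge t$. Then $u\le\eta$, and \eqref{eq:K} gives $0\le w\le(4\sqrt t+2\eta)v\le6\eta v$ and $k\le4r^{-1/2}v$. The expression in braces is at least $v/4$. Therefore
\[
|R|\le24\eta^2v^2u+2\eta r^{-1/2}vu\le S^\pm.
\]
So, up to time $\tau\wedge t$, the process $e^{-H^+}$ is a bounded submartingale and $e^{-H^-}$ is a bounded supermartingale.

For $a\in[0,\eta]$ we have $0\le-\log(1-a)-a-a^2/2\le\eta^2a$. Hence $e^{-H^+_t}\le\Theta\le e^{-H^-_t}$ on $\{\tau\ge t\}$. Using \eqref{eq:bad}, $\Theta\le e^{-X_t}$ and $H^+\ge X$, we get
\[
e^{-H_0^+}-e^{-X_0}\varrho\le\mathbf E\Theta\le e^{-H_0^-}+e^{-X_0}\varrho.
\]
Multiplication by $e^{X_0}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ker}]
The bound $0\le v_r\le2/r$ gives \eqref{eq:p}. By Feynman--Kac, $v_t$ is obtained from $v_s$ by Brownian motion killed at rate $v/2$. Doubling the killing rate costs a factor between $s/t$ and $1$, which gives \eqref{eq:vp}.

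By \eqref{eq:duh}, the inequality
\begin{equation}\label{eq:mass}
\int_{[0,t)\times\R}p(r,z;t,x)\,\Gamma(\mathrm dr\,\mathrm dz)\le2v_t(x)
\end{equation}
holds with superscript $n$. It then holds in general, since $p\le p^n$ and $\Gamma^n$ increases to a measure dominating $\Gamma$. This implies the first bound in \eqref{eq:K}.

For the second, use $p(r,z;t,y)\le(2\pi(t-r))^{-1/2}$. By \eqref{eq:mass}, the times $r\le t/2$ contribute at most $2(\pi t)^{-1/2}v_t(x)$ to $K_t(x,y)$. For $r>t/2$ we have $v_r^2\le4v_r/t$, so by \eqref{eq:vp} these times contribute at most $4(\pi t)^{-1/2}v_t(x)$. Finally, $6/\sqrt\pi<4$. The third bound follows from the second and \eqref{eq:vp}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conv}]
Fix $t,x,y$, and note that $p^n\downarrow p$. The contribution of $r>t/2$ to $K^n_t(x,y)$ converges by dominated convergence. For $r\le t/2$ we have
\[
p^n(r,z;t,x)\le\min\big\{G_{t-r}(x-z),\ t^{-1/2}e_n(r,z)\big\},\qquad
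e_n(r,z):=\Pi_{r,z}\big[e^{-\int_r^{3t/4}v^n_s(\omega_s)\dd s}\big].
\]
The functions $e_n$ decrease in $n$. They are continuous on $[0,t/2]\times\R$, because $v^n_s\le n/\sqrt{2\pi s}$.

Let $z\in\Lambda$. Under $\Pi_{0,z}$, the process $\theta\mapsto e^{-\theta/2}(\omega_{e^\theta}-z)$ is a stationary Ornstein--Uhlenbeck process. By \eqref{eq:F} and the ergodic theorem, $\int_0^{3t/4}v_s(\omega_s)\dd s=\infty$ almost surely. Thus $e_n(0,z)\downarrow0$. Given $\delta>0$, Dini's theorem now provides $n_0$ and a compact set $D\subset[0,t/2]\times\R$, disjoint from $\{0\}\times\Lambda$, such that
\[
p^n(r,z;t,x)\le\delta,\qquad n\ge n_0,\ r\le t/2,\ (r,z)\notin D.
\]
By \eqref{eq:mass}, such points $(r,z)$ contribute at most $2\delta v_t(y)$ to $K_t^n(x,y)$ and to $K_t(x,y)$.

We claim that $\Gamma(D)<\infty$. For non-negative $\phi\in\mathcal C^\infty_{\mathrm c}(\Lambda^{\mathrm c})$, \eqref{eq:pde} gives
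\[
\int_s^t\la v_r^2,\phi\ra\dd r=2\la v_s-v_t,\phi\ra+\int_s^t\la v_r,\phi''\ra\dd r,
\]
and the right side stays bounded as $s\downarrow0$. Together with $v_r\le2/r$ and the local finiteness of $\mu$ on $\Lambda^{\mathrm c}$, this proves the claim. On $D$ the kernels are bounded and $\Gamma^n\uparrow\Gamma$, so the contribution of $D$ converges. Letting $\delta\downarrow0$ gives $K^n_t(x,y)\to K_t(x,y)$.

For each $s\in(0,t)$, the integral $\int K_s^n(y,y)p^n(s,y;t,x)\dd y$ now converges by \eqref{eq:p} and \eqref{eq:K}. It is at most $4s^{-1/2}v_t(x)$ by \eqref{eq:vp} and \eqref{eq:K}. Hence $b^n_t(x)\to b_t(x)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ito}]
Fix $(a,z)\in[0,t)\times\R$ and put $T:=t-a$. For $s<T$, let $\varphi_s:=p(a,z;t-s,\cdot)$ and $\xi_s:=\la\varphi_s,u_s\ra$. For $s\ge T$, let $\varphi_s:=0$ and $\xi_s:=u_T(z)$. Duhamel's formula reads
\[
\varphi_s=G_{T-s}(z-\cdot)-\int_s^TG_{s'-s}*(v_{t-s'}\varphi_{s'})\dd s',\qquad s<T.
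\]
Consequently, for $s\le T$ and with $G_0:=\delta_0$,
\[
\xi_s-\int_0^s\la v_{t-s'}\varphi_{s'},u_{s'}\ra\dd s'
=G_{T-s}*u_s(z)-\int_0^T\la v_{t-s'}\varphi_{s'},\,G_{(s'-s)^+}*u_{s\wedge s'}\ra\dd s'.
\]
Insert \eqref{eq:spde} on the right and exchange the integrals. This gives
\begin{align}
\mathrm d\xi_s&=\la v\varphi,u\ra\dd s+\int\varphi\,M(\mathrm ds\,\mathrm dy),\label{eq:xi}\\
\mathrm d\xi_s^2&=\big(2\xi_s\la v\varphi,u\ra+\la\varphi^2,u(1-u)\ra\big)\dd s+2\xi_s\int\varphi\,M(\mathrm ds\,\mathrm dy).\label{eq:xi2}
\end{align}
Here and below, the stochastic Fubini theorem \cite[Lemma 2.4]{Iwa} applies because the parameter measures are finite and the integrands are uniformly bounded in $L^2([0,t]\times\R)$.

Now regard $\xi_s$ as a function of $(a,z)$. Consider the finite measures
\[
\nu_1:=\delta_0\otimes\mu_n+\tfrac12v_a(z)^2\dd a\dd z,\qquad\nu_2:=\tfrac12k_a(z)\dd a\dd z
\]
and $\Gamma$, all on $[0,t)\times\R$. By \eqref{eq:duh} and the definitions of $b$ and $K$, for every $s\in[0,t]$,
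\begin{align*}
\int\xi_s\dd\nu_1&=X_s+\frac12\int_0^s\la v^2,u\ra\dd s',\\
\int\xi_s\dd\nu_2+\frac12\int\xi_s^2\dd\Gamma&=Y_s+\frac12\int_0^s\big(\la k,u\ra+\la v^2,u^2\ra\big)\dd s'.
\end{align*}
Moreover, for $s<t$,
\[
\int\varphi_s\dd\nu_1=v_{t-s},\qquad\int\varphi_s\dd\nu_2+\int\xi_s\varphi_s\dd\Gamma=w_s,\qquad\int\varphi_s^2\dd\Gamma=k_{t-s}.
\]
Integrating \eqref{eq:xi} and \eqref{eq:xi2} against these measures gives the two decompositions. Boundedness follows from $0\le\xi\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sup}]
This is a chaining estimate in the spirit of \cite[Lemma 3.1]{Tri}, with the order of the moments optimized. By Girsanov's theorem, $\widetilde W:=W+v\sqrt{u(1-u)}\dd s\dd y$ is a white noise under $\mathbf Q$. The drift that this adds to \eqref{eq:spde} is non-positive. So for each $(s,x)$, almost surely,
\[
u_s(x)\le G_s*f(x)+N_s(x),\qquad N_s(x):=\int_0^s\!\!\int G_{s-s'}(x-y)\sqrt{u(1-u)}\,\widetilde W(\mathrm ds'\mathrm dy).
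\]
In particular $\int\mathbf Q[u_s(x)]\dd x\le\|f\|_1$. Since $f\le\eta/2$, we also have $u_s(x)\le2N_s(x)$ on $\{u_s(x)>\eta\}$.

\emph{Step 1: moments.} For $q\ge8$, let $J:=\sup_{s\le t}\int\mathbf Q[u_s(x)^q]\dd x\le\|f\|_1$. Fix $s,s'\in[0,t]$ and $a\in\R$. Put $g(\theta,y):=(G_{s'-\theta}(y+a)-G_{s-\theta}(y))^2$, where $G$ vanishes at negative times. By \cite[Lemma 6.2]{Shi94}, $\|g\|_1\le C(|a|+|s'-s|^{1/2})$, the norm being taken on $[0,t]\times\R$. A continuous martingale started at zero has $L^{2q}$ norm at most $2\sqrt{2q}$ times that of the square root of its bracket \cite{CK}. With Jensen's inequality, this yields
\[
\mathbf Q|N_{s'}(x+a)-N_s(x)|^{2q}\le(8q)^q\|g\|_1^{q-1}\int_0^t\!\!\int g(\theta,x-y)\,\mathbf Q[u_\theta(y)^q]\dd y\dd\theta.
\]
Integrating in $x$,
\begin{equation}\label{eq:inc}
\int\mathbf Q|N_{s'}(x+a)-N_s(x)|^{2q}\dd x\le\big(Cq(|a|+|s'-s|^{1/2})\big)^qJ.
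\end{equation}
Now $u^q\le\eta^{q-1}u+\eta^{-q}(2N)^{2q}$ and $N_0=0$. Hence $J\le\eta^{q-1}\|f\|_1+(Cq\sqrt t/\eta)^qJ$. Choose $q:=c_0\eta/\sqrt t$ with $c_0$ small, and require $C_0\ge8/c_0$. Then $J\le2\eta^{q-1}\|f\|_1$.

\emph{Step 2: chaining.} For $y\in[0,\sqrt t]$ and $j\ge0$, consider the grid
\[
D_j(y):=\{(i4^{-j}t,\ y+l2^{-j}\sqrt t):0\le i\le4^j,\ l\in\mathbb Z\}.
\]
Each point of $D_{j+1}(y)$ is within four nearest-neighbor steps of $D_j(y)$. Each point of $D_0(y)$ is within one step of time zero. On $\{\tau<t\}$, continuity of $u$ gives a grid point at which $u>\eta$, and hence $N>\eta/2$. So, for some $j$, the increment of $N$ across an edge of $D_j(y)$ exceeds $\frac18(1-2^{-1/4})2^{-j/4}\eta$ in absolute value.

Apply Markov's inequality to each edge, sum over the edges, and average over $y$. The edges of $D_j(y)$ form at most $3\cdot4^j$ families of spatial translates. Averaging turns the sum over one family into $2^jt^{-1/2}$ times an integral of the form \eqref{eq:inc}. Thus
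\[
\mathbf Q(\tau<t)\le\frac{3J}{\sqrt t}\Big(\frac{Cq\sqrt t}{\eta^2}\Big)^q\sum_{j\ge0}8^j2^{-jq/2}\le\frac{12\|f\|_1}{\eta\sqrt t}(Cc_0)^q.
\]
This is at most $\varrho$ once $Cc_0\le1/e$ and $C_0\ge12$.
\end{proof}

\section{Proof of Theorems \ref{thm:strong} and \ref{thm:clt}}\label{sec:limit}
We use three lemmas, whose proofs close this section.

\begin{lemma}\label{lem:mean}
Let $f:\R\to[0,1]$ be Borel and integrable, and let $C_0\sqrt t\le\eta\le1/20$. Then $\E\la Z_t,f\ra\ge\la v_t,f\ra$, and
\[
\big|\E\la Z_t,f\ra-\la v_t+b_t,f\ra\big|\le100\eta^2\la v_t,f\ra+C_0t^{-1}\|f\|_1e^{-c_0\eta/\sqrt t}.
\]
In particular, $\E\la Z_t,f\ra\le C\|f\|_1/t$ whenever $C_0\sqrt t\le1/20$.
\end{lemma}

\begin{lemma}\label{lem:trunc}
If $U$ satisfies \eqref{eq:H}, there is a bounded open interval $U'\subset U$ that satisfies \eqref{eq:H}, has the same $\ell$, and has the following properties. Almost surely, $Z_t(U)=Z_t(U')$ for all small $t$. Replacing $U$ by $U'$ changes each of $\E Z_t(U)$, $m_t$, $\beta_t$ and $\sigma_t^2$ by $O(e^{-c/t})$.
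\end{lemma}

\begin{lemma}\label{lem:neg}
For $t>0$ and bounded Borel $\phi\ge0$,
\[
\E\prod_{i\in I_t}\big(1+\phi(B^i_t)\big)\le\exp\big(\E\la Z_t,\phi\ra\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Throughout, $t$ is small. By Proposition \ref{prop:rate},
\begin{equation}\label{eq:m}
ct^{-1/2}\le m_t\le C/t.
\end{equation}

(i) By Lemma \ref{lem:trunc} we may assume that $U$ is bounded. Apply Lemma \ref{lem:mean} with $f=\one_U$ and $\eta=2c_0^{-1}\sqrt t\log(1/t)$. The last error term is $O(t)$, which is negligible by \eqref{eq:m}.

(ii) By (i), \eqref{eq:K} and \eqref{eq:m}, we have $\E Z_t(U)\le m_t+C\sqrt t\,m_t\le m_t+C\sqrt{m_t}$. Let $0\le a\le1/40$. Lemma \ref{lem:neg} and the bound $\mathcal L\le1$ give, respectively,
\[
\E e^{aZ_t(U)}\le\exp\big((e^a-1)\E Z_t(U)\big),\qquad\E e^{-aZ_t(U)}\le\exp\big(-(1-e^{-a})m_t\big).
\]
(For unbounded $U$, the second inequality follows by monotone convergence.) Since $a\sqrt{m_t}\le1+a^2m_t$, we obtain $\E e^{\pm a(Z_t(U)-m_t)}\le Ce^{Ca^2m_t}$. Now use Markov's inequality with $a=c\min\{x/m_t,1\}$.

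(iii) Again we may assume that $U$ is bounded. By (ii), \eqref{eq:m} and the Borel--Cantelli lemma, the claim holds along $t=1/j$. It remains to interpolate between $s:=1/(j+1)$ and $s':=1/j$. Note that $s'-s\le2s^2$.

Let $V_j$ be the number of $i\in I_s$ such that $B^i$ hits $\partial U$ during $[s,s']$. No particles are created, so
\[
Z_{s'}(U)-V_j\le Z_t(U)\le Z_s(U)+V_j,\qquad t\in[s,s'].
\]
Let $\pi(x)$ be the probability that a Brownian motion from $x$ hits $\partial U$ within time $s'-s$. Then $\|\pi\|_1\le Cs$. The Markov property and Lemmas \ref{lem:neg} and \ref{lem:mean} give
\[
\E2^{V_j}=\E\prod_{i\in I_s}\big(1+\pi(B^i_s)\big)\le\exp(C\|\pi\|_1/s)\le C.
\]
Hence $V_j=O(\log j)$ almost surely. Finally, the mild form of \eqref{eq:pde} on $[s,t]$ gives
\[
|m_t-m_s|\le\frac2s\|G_{t-s}*\one_U-\one_U\|_1+\frac{2(t-s)}{s^2}\lambda(U)\le C,\qquad t\in[s,s'].
\]
Together with \eqref{eq:m}, these estimates prove (iii). The last assertion of the theorem follows from (ii), (iii) and \eqref{eq:m}.
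\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
By Lemma \ref{lem:trunc} we may assume that $U$ is bounded. Proposition \ref{prop:rate} shows that $\sigma_t\to\infty$ and
\begin{equation}\label{eq:small}
\sqrt t\,m_t/\sigma_t=O(1),\qquad m_t/\sigma_t^3\to0.
\end{equation}
Indeed, if $\ell>0$ this follows from part (1). If $\ell=0$, parts (2) and (3) give $m_t/\sigma_t^3\le C\sqrt t\,m_t/\sigma_t\to0$.

Fix $\theta>0$, and put $a:=\theta/\sigma_t$ and $\ve:=1-e^{-a}$. For small $t$, Theorem \ref{thm:exp} applies with $f=\ve\one_U$ and $\eta=2a+\sqrt t\log^2(1/t)$. By \eqref{eq:small},
\[
\eta^2\la v_t,f\ra\le8a^3m_t+2t\log^4(1/t)\,am_t\longrightarrow0.
\]
By \eqref{eq:K}, we have $A\le4a\sqrt t\,m_t+a^2m_t=O(1)+a^2m_t$. If $\ell>0$, then $a^2m_t=O(1)$. If $\ell=0$, then $a^2m_t\sqrt t/\eta\le a\sqrt t\,m_t\to0$. In both cases $A+\log(1/t)=o(\eta/\sqrt t)$, so that $\varrho e^A\to0$. Therefore
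\begin{align*}
\log\E e^{-aZ_t(U)}&=-\ve(m_t+\beta_t)-\tfrac12\ve^2K_t[\one_U]+o(1)\\
&=-a(m_t+\beta_t)+\tfrac12a^2\sigma_t^2+O(a^3m_t+a^2\beta_t)+o(1).
\end{align*}
The $O$-term tends to zero by \eqref{eq:K} and \eqref{eq:small}. So $\Xi_t:=(Z_t(U)-m_t-\beta_t)/\sigma_t$ satisfies $\E e^{-\theta\Xi_t}\to e^{\theta^2/2}$ for every $\theta>0$.

This one-sided convergence suffices, by a standard argument. Tilt the law of $\Xi_t$ by $e^{-x}$ and normalize. The moment generating functions of the tilted laws converge near zero to that of $\mathrm N(-1,1)$, so these laws converge weakly. Undoing the tilt, the law of $\Xi_t$ converges vaguely, and hence weakly, to $\mathrm N(0,1)$.

It remains to find the limit of $\beta_t/\sigma_t$. If $\ell=0$, it is zero, because $\beta_t\le4\sqrt t\,m_t=o(\sigma_t)$. If $\ell>0$, Proposition \ref{prop:rate}(1) shows that it is $\frac{32\ell}{45\sqrt\pi}(2\ell/3)^{-1/2}$.
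\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Apply Theorem \ref{thm:exp} to $\ve f$. By monotone convergence, $(1-\mathcal L)/\ve\to\E\la Z_t,f\ra-\la v_t,f\ra$ as $\ve\downarrow0$. This gives the first two claims. The last follows from \eqref{eq:K} and $v_t\le2/t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
Take $U':=U\cap(-R,R)$ with $R$ large. By \eqref{eq:H}, the set $U\setminus U'$ consists of at most two half-lines, at distance at least $1$ from every $x_i$. By symmetry we consider only $[R,\infty)$, so that $x_i\le R-1$ for all $i$.

Put $t_j:=2^{-j}t$ and $a_j:=R-\frac12+\frac122^{-j/4}$. Suppose that a particle visits $[R,\infty)$ alive by time $t$. By path continuity, there is a largest $j\ge0$ such that it visits $[a_j,\infty)$ alive by time $t_j$. It is then alive and below $a_{j+1}$ at time $t_{j+1}$, and its path reaches $a_j$ during $[t_{j+1},t_j]$. By Lemma \ref{lem:mean} and the Markov property, the expected number of such particles is at most
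\[
\sum_{j\ge0}\frac C{t_j}\int_{a_j-a_{j+1}}^\infty e^{-y^2/t_j}\dd y\le\sum_{j\ge0}\frac C{\sqrt{t_j}}e^{-c2^{j/2}/t}=O(e^{-c/t}).
\]
This proves the statements about $Z_t$. By Lemma \ref{lem:mean} and monotone convergence, $\int_{U\setminus U'}v_t\le\E Z_t(U\setminus U')$. The remaining statements follow from \eqref{eq:K} and the symmetry of $K_t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:neg}]
By monotone convergence, it suffices to treat the first $n$ particles. Each $B^i_t$ has a density, so we may also assume that $\phi$ is continuous.

\emph{Step 1: finitely many sites.} Consider $n$ particles $S^i$, started at points $y_i$ of a finite set. They move independently with generator $\mathcal G$, and each pair at the same site merges at rate $\kappa$. We use $I_t$ for the surviving labels in this system too. We claim that, for $k\ge1$,
\begin{equation}\label{eq:fact}
\E\sum_{\substack{i_1,\dots,i_k\in I_t\\\text{distinct}}}\ \prod_{a=1}^k\phi(S^{i_a}_t)\le\Big(\E\sum_{i\in I_t}\phi(S^i_t)\Big)^k.
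\end{equation}
Dividing by $k!$ and summing then gives the inequality of the lemma for this system.

Let $(u^1,\dots,u^k)$ be the multitype stepping stone diffusion with generator
\[
\sum_{x,a}(\mathcal Gu^a)(x)\,\partial_{x,a}+\frac\kappa2\sum_{x,a,a'}u^a(x)\big(\delta_{aa'}-u^{a'}(x)\big)\partial_{x,a}\partial_{x,a'},
\]
where $\partial_{x,a}:=\partial/\partial u^a(x)$. Start it from $u_0^a=\ve\phi$ with $\ve$ small, and put $u^0:=1-\sum_{a\ge1}u^a\ge0$. Given $u_t$, assign to each label $i$, independently, type $a$ with probability $u_t^a(y_i)$. Applying the generator to monomials gives the usual sampling duality: the same joint law of types is obtained by giving each survivor $i$ an independent type with law $(u^a_0(S^i_t))_a$, and passing it to all labels merged into $i$. So the event $E$ that all the types $1,\dots,k$ occur has probability $\ve^k$ times the left side of \eqref{eq:fact}, plus $O(\ve^{k+1})$.

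Let $\Phi_r(g):=1-\E\prod_{i\in I_r}(1-g(S^i_r))$. This is a polynomial in $g$, increasing on $[0,1]$-valued functions. Occupation numbers of independent, not necessarily identically distributed, balls in bins are negatively associated \cite{DR}. Hence the conditional probability of $E$ given $u_t$ is at most $\prod_{a=1}^k\Phi_0(u^a_t)$.

By duality, $M^a_s:=\Phi_{t-s}(u^a_s)$ is a bounded non-negative martingale. For $a\ne a'$,
\[
\mathrm d[M^a,M^{a'}]_s=-\kappa\sum_xu_s^a(x)u_s^{a'}(x)\,\partial_x\Phi_{t-s}(u_s^a)\,\partial_x\Phi_{t-s}(u_s^{a'})\dd s\le0,
\]
where $\partial_x:=\partial/\partial g(x)$. So $\prod_aM^a$ is a supermartingale, and $E$ has probability at most $\Phi_t(\ve\phi)^k$. Dividing by $\ve^k$ and letting $\ve\downarrow0$ proves \eqref{eq:fact}.

\emph{Step 2: the continuum limit.} Let $S^i$ be independent simple random walks on $\kappa^{-1}\mathbb Z$ with jump rate $\kappa^2$, started at $\lfloor\kappa x_i\rfloor/\kappa$. Define lifetimes by \eqref{eq:life}, with $L^{ij}$ replaced by $L^{ij,\kappa}_t:=2\kappa\int_0^t\one\{S^i_s=S^j_s\}\dd s$. Pairs at the same site then merge at rate $\kappa$. The inequality of the lemma holds for this system: apply Step 1 to the walks absorbed outside a large interval, and let the interval grow.

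The processes $S^i$ and $|S^i-S^j|-L^{ij,\kappa}$ are martingales. They have jumps of size $1/\kappa$ and predictable brackets $t$ and $2t$. As $\kappa\to\infty$ they are therefore jointly tight, and every limit consists of continuous martingales in the joint filtration. The walks converge to independent Brownian motions. Tanaka's formula and uniqueness of the semimartingale decomposition identify the limit of $L^{ij,\kappa}$ as $L^{ij}$.

By Skorokhod's theorem, we may assume almost sure locally uniform convergence, with the same independent $\mathbf e_i$ for every $\kappa$. The continuous non-decreasing process $\sum_{j<i}L^{ij}_{\cdot\wedge\zeta_j}$ is independent of $\mathbf e_i$. Almost surely, $\mathbf e_i$ is thus neither its value on an interval of constancy nor its value at $t$. By induction on $i$, the lifetimes converge in $[0,\infty]$ to $\zeta_i\ne t$. Bounded convergence finishes the proof.
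\end{proof}

\section{Behavior of the variance and the centering}\label{sec:rate}
Write $h_s:=P_{s,t}\one_U$. The lower bounds on $\sigma_t^2$ rest on the following lemma, proved after the proposition.

\begin{lemma}\label{lem:var}
For every bounded interval $U$, we have $\sigma_t^2\ge\frac12\int_0^t\la v_s^2,h_s^2\ra\dd s$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
By Lemma \ref{lem:trunc} we may assume that $U$ is bounded.

(1) The quantities $tm_t$, $tK_t[\one_U]$ and $\sqrt t\,\beta_t$ are the integrals over $x\in U$ of
\begin{equation}\label{eq:three}
tv_t(x),\qquad t\int_UK_t(x,y)\dd y,\qquad\sqrt t\,b_t(x).
\end{equation}
By \eqref{eq:K}, each of these is at most $4tv_t(x)\le8$. By \eqref{eq:pde}, the integral of $v_t$ over a compact subset of $\Lambda^{\mathrm c}$ stays bounded as $t\downarrow0$. So the contribution of $U\setminus\Lambda$ tends to zero. It suffices to show that, at each Lebesgue density point $x\in U$ of $\Lambda$, the quantities \eqref{eq:three} tend to $2$, $4/3$ and $32/(45\sqrt\pi)$.

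Rescale around $x$ by setting
\begin{gather*}
\tilde v_s(y):=tv_{ts}(x+\sqrt ty),\qquad\tilde K_s(y,y'):=t^{3/2}K_{ts}(x+\sqrt ty,x+\sqrt ty'),\\
\tilde p(r,z;s,y):=\sqrt t\,p(tr,x+\sqrt tz;ts,x+\sqrt ty).
\end{gather*}
These functions satisfy the bounds of Lemma \ref{lem:ker}. The sets $(\Lambda-x)/\sqrt t$ eventually meet each non-empty open set. By monotonicity, scaling and continuity in the initial trace, $\tilde v_s(y)\to2/s$. This gives the first limit. It also gives $\tilde p(r,z;s,y)\to(r/s)^2G_{s-r}(y-z)$ for $r>0$.

For $0<\delta<s$, the Chapman--Kolmogorov equation yields
\begin{equation}\label{eq:split}
\begin{split}
\tilde K_s(y,y')={}&\iint\tilde K_\delta(z,z')\,\tilde p(\delta,z;s,y)\,\tilde p(\delta,z';s,y')\dd z\dd z'\\
&+\int_\delta^s\!\!\int\tilde v_r(z)^2\,\tilde p(r,z;s,y)\,\tilde p(r,z;s,y')\dd z\dd r.
\end{split}
\end{equation}
Take $s=1$ and $y=0$, and integrate over $y'\in(U-x)/\sqrt t$. The result is the second quantity in \eqref{eq:three}. The first term contributes at most $2\int\tilde v_\delta(z)\tilde p(\delta,z;1,0)\dd z\to4\delta$. The contribution of the second tends to $\int_\delta^14r^2\dd r$, by dominated convergence. Letting $\delta\downarrow0$ gives the limit $4/3$.

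Next take $y'=y$ in \eqref{eq:split}. Since $\tilde K_\delta\le8\delta^{-3/2}$, the upper limit of the first term is at most $8\delta^{-3/2}(\delta/s)^4$. Letting $t\downarrow0$ and then $\delta\downarrow0$, we find
\[
\tilde K_s(y,y)\longrightarrow\frac4{s^4}\int_0^s\frac{r^2\dd r}{\sqrt{4\pi(s-r)}}=\frac{32}{15\sqrt\pi}\,s^{-3/2}.
\]
By \eqref{eq:vp} and \eqref{eq:K}, we have $\int\tilde K_s(y,y)\tilde p(s,y;1,0)\dd y\le8s^{-1/2}$. Dominated convergence, first in $y$ and then in $s$, gives
\[
\sqrt t\,b_t(x)=\frac12\int_0^1\!\!\int\tilde K_s(y,y)\tilde p(s,y;1,0)\dd y\dd s\longrightarrow\frac{16}{15\sqrt\pi}\int_0^1s^{1/2}\dd s=\frac{32}{45\sqrt\pi}.
\]

(2) The upper bound holds because $K_t\ge0$. Pick $z\in\Lambda\cap\overline U$. For small $t$, the set $U$ contains an interval of length $\sqrt t$ with endpoint $z$. On this interval, for $s\in[t/2,t)$, we have $v_s\ge c/t$ by \eqref{eq:F}, and $h_s\ge\frac14G_{t-s}*\one_U\ge c$ by \eqref{eq:p}. Lemma \ref{lem:var} gives $\sigma_t^2\ge ct^{-1/2}$.

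(3) Let $O$ be a bounded open set containing $\Lambda\cap\overline U$. For small $\delta>0$, the compact set $\{z\notin O:\dist(z,U)\le\delta\}$ is disjoint from $\Lambda$. The integral of $v_s$ over this set is therefore bounded as $s\downarrow0$. For $s\in[t/2,t)$ we also have
\[
\int_{\{\dist(\cdot,U)>\delta\}}v_sh_s\dd z\le\frac8t\lambda(U)e^{-\delta^2/(2t)}.
\]
On the other hand, $\la v_s,h_s\ra\ge m_t/2\to\infty$ by \eqref{eq:vp} and part (2). Hence $\int_Ov_sh_s\dd z\ge m_t/4$ for small $t$. By Lemma \ref{lem:var} and the Cauchy--Schwarz inequality,
\[
\sigma_t^2\ge\frac{tm_t^2}{64\lambda(O)}.
\]
When $\ell=0$, the measure $\lambda(O)$ can be taken arbitrarily small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:var}]
Fix $n$, and put $h^n_s:=P^n_{s,t}\one_U$ and $a_s:=\int_0^sv^n_r(\omega_r)\dd r$. Under $\Pi_{0,z}$, the process $D_s:=e^{-a_s}h^n_s(\omega_s)$ is a bounded martingale with terminal value $D_t=e^{-a_t}\one_U(\omega_t)$. We have
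\[
e^{-a_t/2}\one_U(\omega_t)=e^{3a_t/2}D_t^2=D_t^2+\frac32\int_0^tv_s^n(\omega_s)e^{3a_s/2}D_t^2\dd s.
\]
Take expectations, use that $D^2$ is a submartingale, and integrate against $\mu_n(\mathrm dz)$. By \eqref{eq:FK},
\[
\la v_t^n,\one_U\ra\ge\la\mu_n,(h_0^n)^2\ra+\frac32\int_0^t\la(v_s^n)^2,(h_s^n)^2\ra\dd s=K_t^n[\one_U]+\frac12\int_0^t\la(v_s^n)^2,(h_s^n)^2\ra\dd s.
\]
Now let $n\to\infty$, using Lemma \ref{lem:conv} and Fatou's lemma.
\end{proof}

It remains to justify Example \ref{ex:fractal}. Put $V(a):=\lambda(\Lambda+(-a,a))$. By Lemma \ref{lem:trunc}, we may replace $\R$ by a large bounded interval. The argument for part (2), applied on all of $\Lambda+(-\sqrt t,\sqrt t)$, then gives $\sigma_t^2\ge cV(\sqrt t)/t$ for small $t$. By \cite[Lemma 4.1]{BMS}, there is an integrable random variable $\tilde R>0$ such that $m_t\le2t^{-1}\mathsf E[V(\sqrt t\tilde R)]$. The function $V$ is increasing and concave, as one sees by summing over the components of $\Lambda^{\mathrm c}$. Hence $V(\sqrt t\tilde R)\le(1+\tilde R)V(\sqrt t)$, and $\sigma_t^2\le m_t\le CV(\sqrt t)/t$.

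\end{document}
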